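\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gs}{\mathfrak s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\begin{center}
{\Large\bf Closed Reeb orbits, elliptic curves\\[1mm] and Stokes' formula}
\end{center}
\begin{center}
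Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A compact Sasakian manifold of dimension $2n+1$ has at least $n+1$
closed Reeb orbits (Rukimbira), and a compact Vaisman manifold of
complex dimension $n+1$ contains at least $n+1$ elliptic curves
(Ornea and Verbitsky). We prove both theorems by one short computation
with differential forms: if there were at most $n$ orbits or curves,
the volume form would have an explicit primitive. No Morse theory,
localization formula or algebraic geometry is needed. When the number
of orbits or curves is finite, it equals the sum of the Betti numbers
of a quasi-regular quotient. We include a direct proof of this
refinement, following Frankel's method.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the work on the dynamics of Reeb fields is guided by the
following problem, which goes back to \cite{Weinstein}.

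\medskip

\noindent{\bf Weinstein Conjecture:} Every Reeb flow on a closed
contact manifold has a periodic orbit.

\medskip

In dimension 3 this is a theorem of Taubes (\cite{Taubes}), and there
are in fact always two such orbits (\cite{CGH}). In higher dimensions,
estimates for the number of orbits require additional hypotheses; see
\cite{AM} for a recent account. One natural hypothesis is that the
contact form comes from a Sasakian metric.

\begin{theorem}[\cite{Rukimbira}, {\cite[Theorem 1.1]{OV}}]\label{sas}
The Reeb field of a compact Sasakian manifold of dimension $2n+1$ has at
least $n+1$ closed orbits.
\end{theorem}

Vaisman manifolds are complex manifolds which locally look like the
product of a Sasakian manifold and a line. Ornea and Verbitsky showed
that their elliptic curves obey the same bound.

\begin{theorem}[{\cite[Theorem 1.2]{OV}}]\label{vai}
A compact Vaisman manifold $V$ contains at least $\dim_\C V$ elliptic
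curves.
\end{theorem}

The purpose of this note is to give an elementary proof of these two
theorems. Here is the idea in the Sasakian case. Let $\eta$ be the
contact form and $R$ the Reeb field. The closure of the Reeb flow is a
torus, and a generic field $\xi$ in its Lie algebra is proportional to
$R$ only along the closed orbits $C_1,\dots,C_r$. Suppose that
$r\leq n$. We change $\eta$ into invariant forms
$\alpha_1,\dots,\alpha_n$, with $\alpha_j(R)=1$, such that $\alpha_j$ is
closed near $C_j$, and all $\alpha_j(\xi)$ are constant away from the
closed orbits. Then
\[
d\alpha_1\wedge\dots\wedge d\alpha_n=0 .
\]
Indeed, near $C_j$ the $j$-th factor is zero, and elsewhere every factor
is annihilated by both $R$ and $\xi$. But by Stokes' formula the
integral of $\eta\wedge d\alpha_1\wedge\dots\wedge d\alpha_n$ is the
contact volume, which is not zero.

The complete argument is in Section \ref{sec:reeb}. It uses the
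compactness of the isometry group, tubular neighbourhoods, and the
formulas of Cartan and Stokes. For Theorem \ref{vai} one only has to
multiply by the Lee form.

The paper \cite{OV} also determines the exact number of orbits and
curves. The quasi-regular quotients in the next statement are defined in
Subsection \ref{sec:quot}.

\begin{theorem}[\cite{OV}]\label{count}
Suppose that a compact Sasakian manifold has exactly $r<\infty$ closed
Reeb orbits, or that a compact Vaisman manifold contains exactly
$r<\infty$ elliptic curves. Let $X$ be a quasi-regular quotient of this
manifold. Then $r=\sum_i b_i(X)$.
\end{theorem}

We prove this in Section \ref{sec:count}, on which the first two
theorems do not depend. The method of that section is not new: it is
Frankel's (\cite{Frankel}), adapted to foliations in \cite{GNT,GL,LY}.
We arrange it so that the cells are read off from a linear flow, and
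nothing has to be quoted about Morse theory on orbifolds or about
algebraic group actions.

Let us compare our proof of Theorems \ref{sas} and \ref{vai} with the
earlier ones. The proof in \cite{OV} deforms the structure to a
quasi-regular one, passes to a projective orbifold, and applies
Fontanari's orbifold version (\cite{Fontanari}) of the theorem of
Bia\l ynicki-Birula (\cite{BB}), followed by the Lefschetz theorem. In
the Vaisman case it also needs the structure theory of the K\"ahler
covering. Rukimbira's theorem holds for all K-contact manifolds.
Goertsches, Nozawa and T\"oben (\cite{GNT}) obtained it from the
Morse--Bott theory of the function $\eta(\xi)$ and equivariant basic
cohomology. This approach was extended to foliations with leaves of
higher dimension by Goertsches and Loiudice (\cite[Theorem 6.4]{GL}) and
by Finamore (\cite{Finamore}). For circle actions, bounds of the same
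kind follow from a fixed point formula and a Vandermonde determinant, as
in the work of Hattori (\cite{Hattori}) and of Pelayo and Tolman
(\cite{PT}); a localization formula for Reeb flows is proved in
\cite{GNT2}.

The last approach is the closest to ours. Our product plays the part of
the equivariant class $\prod_j(d\eta-\eta(\xi)+c_j)$, where $c_j$ is the
value of $\eta(\xi)$ on $C_j$; this class restricts to zero on every
closed orbit. The auxiliary form $\beta$ used below is Bott's
(\cite{Bott}), and spending one factor on each critical set is the
cup-length idea of Lusternik and Schnirelmann. The simplification comes
from choosing the factors so that their product is zero at every point.
Then there is nothing to localize, no Hessian or isotropy weight to
examine, and no cohomology group to compute.

\section{Sasakian manifolds and commuting Killing fields}

All manifolds are connected and without boundary. We assume $n\geq1$,
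the case $n=0$ being trivial.

\subsection{Sasakian manifolds}

\begin{definition}
A {\bf Sasakian manifold} is a Riemannian manifold $(M,g)$ of dimension
$2n+1$ whose cone $(M\times\R^{>0},\,t^2g+dt^2)$ is K\"ahler for a
dilation-invariant complex structure $I$. Its {\bf Reeb field} is
$R:=I(t\partial_t)$, restricted to $M=\{t=1\}$, and its {\bf contact
form} is $\eta:=g(R,\cdot)$.
\end{definition}

\begin{remark}\label{sasfacts}
We need only two standard facts (\cite{BG}): $R$ is a Killing field of
length 1, and $\eta\wedge(d\eta)^n$ is a volume form. Both follow from
the identity $\nabla(t\partial_t)=\mathrm{Id}$ on the cone. It gives
$\nabla R=I$, which is skew-symmetric, and $d\eta=2g(I\cdot,\cdot)$ on
the $I$-invariant bundle $\ker\eta\subset TM$.
\end{remark}

\subsection{The torus generated by commuting Killing fields}
\label{sec:torus}

Let $(N,g)$ be a compact Riemannian manifold with commuting Killing
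fields $R_1,\dots,R_k$ which are orthonormal at every point. They span a
foliation $\Sigma$. The isometry group of $N$ is a compact Lie group, by
the Myers--Steenrod theorem. Hence the closure of the subgroup generated
by the flows of the $R_i$ is a torus $T$. We regard its Lie algebra
$\gt$ as a space of vector fields. The torus preserves $g$, the fields
$R_i$ and their dual 1-forms.

Each leaf of $\Sigma$ is dense in a $T$-orbit. Therefore {\em a leaf is
compact if and only if it is a $T$-orbit}, and the compact leaves are
the $T$-orbits of dimension $k$.

We shall use two facts which hold for any torus action. First, if
$\alpha$ is an invariant 1-form and $\zeta\in\gt$, then Cartan's formula
reads
\begin{equation}\label{cartan}
i_\zeta\,d\alpha=-d\big(\alpha(\zeta)\big).
\end{equation}
The second is the usual choice of a generic element.

\begin{lemma}\label{generic}
Let a torus $T$ act on a manifold $N$, and let $\gh\subset\gt$ be a
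subspace. There is $\xi\in\gt$ such that, for every $x\in N$, the vector
$\xi_x$ is tangent to $\exp(\gh)\cdot x$ if and only if
$\exp(\gh)\cdot x=T\cdot x$.
\end{lemma}

\begin{proof}
Let $\gs_x$ be the Lie algebra of the stabilizer of $x$. The first
condition means that $\xi\in\gs_x+\gh$, and the second that
$\gs_x+\gh=\gt$. The subspaces $\gs_x$ are rational, so there are only
countably many of them. Take $\xi$ outside all those subspaces
$\gs_x+\gh$ which are proper.
\end{proof}

\section{Closed orbits of Reeb fields}\label{sec:reeb}

Both lower bounds come from the following statement.

\begin{proposition}\label{key}
Let $(N,g)$ be a compact Riemannian manifold of dimension $2n+k$, with
commuting orthonormal Killing fields $R_1,\dots,R_k$, and let
$\eta:=g(R_1,\cdot)$. If the foliation $\Sigma$ spanned by these fields
has at most $n$ compact leaves, then $\eta\wedge(d\eta)^n$ is exact.
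\end{proposition}

\begin{proof}
Let $C_1,\dots,C_r$ be the compact leaves, $0\leq r\leq n$. By Lemma
\ref{generic}, there is $\xi\in\gt$ whose component $\xi^\perp$
orthogonal to $\Sigma$ vanishes exactly on $\bigcup C_j$. The cut-off
functions below are taken to be functions of the distance to
$\bigcup C_j$, so that all our forms are $T$-invariant.

\step{1} {\em We make $\eta$ closed near the compact leaves.}
Choose disjoint tubular neighbourhoods $U_j$ of the $C_j$, of radius
$2\varepsilon$, and let $W_j\subset U_j$ be the open tubes of radius
$\varepsilon$. The nearest point projection $\pi_j:U_j\to C_j$ commutes
with $T$. Put $\sigma_j:=\pi_j^*(\eta|_{C_j})$. For each $\zeta\in\gt$,
the function $\eta(\zeta)$ is constant on the $T$-orbit $C_j$, and
$\sigma_j(\zeta)$ is equal to the same constant on all of $U_j$. The
form $\eta|_{C_j}$ is closed by \eqref{cartan}, and hence so is
$\sigma_j$. Let $\rho_j$ have compact support in $U_j$ and be equal to 1
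on $W_j$, and set
\[
\alpha:=\eta+\sum_{j=1}^r\rho_j(\sigma_j-\eta).
\]
Then $\alpha(R_i)=\eta(R_i)$ on $N$, because $\eta(R_i)$ is constant. On
$W_j$ the form $\alpha$ is closed and $\alpha(\xi)$ is a constant $c_j$.
For $r<j\leq n$ put $c_j:=0$.

\step{2} {\em We construct $n$ forms whose differentials have zero
product.}
Let $\psi\geq0$ be positive on $\bigcup C_j$ and have compact support in
$\bigcup W_j$. Define smooth 1-forms on $N$ by
\[
\beta:=\frac{g(\xi^\perp,\cdot)}{|\xi^\perp|^2+\psi},
\qquad
\alpha_j:=\alpha+\big(c_j-\alpha(\xi)\big)\beta,
\quad j=1,\dots,n.
\]
Since $\beta(R_i)=0$, the functions $\alpha_j(R_i)=\eta(R_i)$ are
constant. By \eqref{cartan}, the fields $R_i$ annihilate $d\eta$ and all
the $d\alpha_j$. We claim that
\begin{equation}\label{zero}
d\alpha_1\wedge\dots\wedge d\alpha_n=0 .
\end{equation}
On $W_j$ we have $\alpha_j=\alpha$, so the $j$-th factor is zero; this
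is where we use $r\leq n$. On the open set $N\setminus\supp\psi$ we have
$\beta(\xi)=1$. There $\alpha_j(\xi)=c_j$, and so $i_\xi d\alpha_j=0$
for all $j$, again by \eqref{cartan}. On this set the product is a
$2n$-form annihilated by the $k+1$ independent vectors
$\xi,R_1,\dots,R_k$. As $\dim N=2n+k$, it is zero. These open sets cover
$N$, which proves \eqref{zero}.

\step{3} {\em We write down the primitive.} Let
\[
\tau:=\sum_{j=1}^n d\alpha_1\wedge\dots\wedge d\alpha_{j-1}
\wedge(\eta-\alpha_j)\wedge(d\eta)^{n-j}.
\]
The sum for $d\tau$ telescopes, and \eqref{zero} gives
$d\tau=(d\eta)^n$. The form $d\eta\wedge\tau$ has degree $2n+1$ and is
annihilated by $R_1,\dots,R_k$, so it is zero. Therefore
$\eta\wedge(d\eta)^n=-d(\eta\wedge\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sas}]
By Stokes' formula, the volume form $\eta\wedge(d\eta)^n$ is not exact.
Apply Proposition \ref{key} with $k=1$ and $R_1=R$.
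\end{proof}

\begin{remark}
The contact condition entered only through one integral. The same proof
gives $n+1$ closed orbits for any unit Killing field on a compact
oriented $(2n+1)$-manifold whose dual form satisfies
$\int\eta\wedge(d\eta)^n\neq0$. This integral is the volume of the
vector field in the sense of \cite{Geiges}, and Step 3 is the standard
argument for its independence of the form.
\end{remark}

\section{Vaisman manifolds}

\subsection{The Lee field and the canonical foliation}

\begin{definition}
A Hermitian manifold $(V,I,g)$ with fundamental form
$\omega=g(I\cdot,\cdot)$ is {\bf Vaisman} if $d\omega=\theta\wedge\omega$
for a non-zero parallel 1-form $\theta$, the {\bf Lee form}. We rescale
$g$ so that $|\theta|=1$. The {\bf Lee field} is $A:=\theta^\sharp$ and
the {\bf anti-Lee field} is $R:=IA$. We put
$\eta:=g(R,\cdot)=i_A\omega$.
\end{definition}

The next two claims are well known (\cite{Vaisman}, \cite[Section
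4]{OV}). We recall their short proofs.

\begin{claim}\label{lee}
The fields $A$ and $R$ are commuting orthonormal holomorphic Killing
fields. The form $-d\eta=\omega-\theta\wedge\eta$ is a semi-positive
$(1,1)$-form, with kernel spanned by $A$ and $R$.
\end{claim}

\begin{proof}
The field $A$ is parallel, hence Killing. Locally $\theta=d\varphi$, and
$\tilde g=e^{-\varphi}g$ is K\"ahler. The formula for the conformal
change of the Levi-Civita connection gives
$\tilde\nabla A=-\frac12\mathrm{Id}$, and so $\tilde\nabla R=-\frac12I$.
Both operators commute with $I$, hence both fields are holomorphic, and
$[A,R]=I[A,A]=0$. The second operator is skew-symmetric, so $R$
preserves $\tilde g$. As $d\varphi(R)=0$, it also preserves $g$.
Finally, $A$ preserves $\omega$, whence
$-d\eta=i_Ad\omega=\omega-\theta\wedge\eta$. This is the component of
$\omega$ on the orthogonal complement of $A$ and $R$.
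\end{proof}

The foliation $\Sigma$ spanned by $A$ and $R$ is called the {\bf
canonical foliation}.

\subsection{Elliptic curves on Vaisman manifolds}

\begin{claim}\label{curves}
The elliptic curves on a compact Vaisman manifold are the compact leaves
of $\Sigma$.
\end{claim}

\begin{proof}
A compact leaf is a 2-dimensional orbit of the torus $T$ and has
$I$-invariant tangent spaces, so it is an elliptic curve. Conversely, on
an elliptic curve $C\subset V$ the semi-positive form $-d\eta$ has
integral zero, by Stokes' formula. Hence $C$ is tangent to $\Sigma$.
Being compact, it is a whole leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vai}]
Let $\dim_\C V=n+1$, and suppose that $V$ contains at most $n$ elliptic
curves. Proposition \ref{key}, with $R_1=R$ and $R_2=A$, shows that
$\eta\wedge(d\eta)^n$ is exact. Since $\theta$ is closed,
$\theta\wedge\eta\wedge(d\eta)^n$ is exact as well. But it is a volume
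form by Claim \ref{lee}, which contradicts Stokes' formula.
\end{proof}

\section{Closed orbits, elliptic curves and Betti numbers}
\label{sec:count}

\subsection{Fixed points and cells}

We use real Alexander--Spanier cohomology, which on orbifolds agrees
with singular cohomology. We need two of its general properties
(\cite[Chapter II]{Bredon}). A closed subset $Z$ of a compact Hausdorff
space $Y$ gives an exact sequence
\begin{equation}\label{les}
\dots\to H^i_c(Y\setminus Z)\to H^i(Y)\to H^i(Z)\to
H^{i+1}_c(Y\setminus Z)\to\cdots,
\end{equation}
and $H^*_c(E/\Gamma)=H^*_c(E)^\Gamma$ for a finite group $\Gamma$ acting
linearly on a vector space $E$.

\begin{proposition}\label{cells}
Let a torus $T$ act on a compact manifold $N$, and let $K\subset T$ be a
subtorus acting with finite stabilizers. Suppose there is a
$T$-invariant 1-form $\eta$ such that $\ker d\eta$ is the tangent bundle
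to the $K$-orbits. If $T$ has exactly $r<\infty$ fixed points on
$X:=N/K$, then $\sum_ib_i(X)=r$.
\end{proposition}

\begin{proof}
Fix a $T$-invariant metric $g$. Let $C_1,\dots,C_r$ be the $K$-orbits
which are $T$-orbits. Choose $\xi$ by Lemma \ref{generic} for
$\gh=\gk:=\operatorname{Lie}K$, and put $f:=\eta(\xi)$. By
\eqref{cartan}, the critical set of $f$ is $\bigcup C_j$.

\step{1} {\em The Hessian.}
Let $E$ be the normal space to $C_j$ at a point $x$. Subtracting an
element of $\gk$ from $\xi$, we get $\zeta\in\gt$ which vanishes on
$C_j$, and $df=-i_\zeta d\eta$. The skew-symmetric operator
$L:=(\nabla\zeta)_x$ preserves $E$. It is invertible on $E$, since
otherwise $\zeta$, and hence $df$, would vanish along a geodesic normal
to $C_j$. So the Hessian $-d\eta(L\cdot,\cdot)$ of $f$ is non-degenerate
on $E$. Split $E=E^+\oplus E^-$ according to the signs of its
eigenvalues. The stabilizer of $x$ in $T$ preserves this splitting, and
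hence so does $L$. Thus $g(L\cdot,\cdot)$ is a symplectic form on $E^-$,
invariant under the finite stabilizer $K_x$. It follows that
$H^*_c(E^-/K_x)$ is one-dimensional and lies in even degree.

\step{2} {\em The flow.}
Translating by $T$, we split the normal bundle of $C_j$ as
$\nu_j^+\oplus\nu_j^-$. Near the zero section we identify it with a
neighbourhood of $C_j$ by the exponential map. Then
\[
f(u_+,u_-)=f(C_j)+Q_+(u_+)-Q_-(u_-)+O(|u|^3),
\]
with $Q_\pm$ positive definite. The derivative of $f$ along the linear
flow $(e^tu_+,e^{-t}u_-)$ is $2Q_+(u_+)+2Q_-(u_-)+O(|u|^3)$, which is
positive for small $u\neq0$. Glue the generators of these flows to the
gradient of $f$ by an invariant partition of unity. We obtain a flow
$\phi_t$ on $N$ which commutes with $T$, is the linear flow near each
$C_j$, and strictly increases $f$ outside $\bigcup C_j$.

\step{3} {\em The cells.}
Put $F(y):=\sup_tf(\phi_ty)$. The sets $N_c:=\{F\leq c\}$ are closed and
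$T$-invariant. As $t\to+\infty$, the trajectory of $y$ accumulates at
some $C_j$, and then $F(y)=f(C_j)$.

If $f(C_j)=c$, then $N_c$ coincides with $\nu_j^-$ near $C_j$. Indeed,
points with $u_+=0$ flow to $C_j$. On the other hand, for small
$\delta\gg\delta'>0$, a point with $0<|u_+|<\delta$ and $|u_-|<\delta'$
flows into the set $\{|u_+|=\delta,\ |u_-|<\delta'\}$, on which $f>c$.

Consequently, every trajectory in $\{F=c\}$ eventually enters one of
these $\nu_j^-$, and the map
\[
\bigsqcup_{f(C_j)=c}\nu_j^-\longrightarrow\{F=c\},
\qquad u\mapsto\phi_{-t}(e^{-t}u)\quad(t\gg0),
\]
is a $T$-equivariant bijection. It is a local homeomorphism near the
zero sections. Since it intertwines the dilations with the flow, it is a
local homeomorphism everywhere, and thus a homeomorphism.

Now divide by $K$, noting that $\nu_j^-/K=E^-/K_x$. The closed sets
$N_c/K$ form a finite filtration of $X$. Its successive differences are
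disjoint unions of spaces $E^-/K_x$, one for each $C_j$. By Step 1 and
induction, the sequences \eqref{les} have no terms of odd degree, and
each $C_j$ contributes exactly 1 to $\sum_ib_i(X)$.
\end{proof}

\subsection{Quasi-regular quotients}\label{sec:quot}

We recall the quotients considered in \cite{OV}. In both cases $T$ is
the torus of Subsection \ref{sec:torus}.

\begin{definition}
Let $M$ be a compact Sasakian manifold. Let $R'\in\gt$ generate a circle
$K$ and satisfy $\eta(R')>0$; any rational element close to $R$ will do.
Then $X:=M/K$ is a {\bf quasi-regular quotient} of $M$.
\end{definition}

For a compact Vaisman manifold $V$, the construction of \cite[Subsection
4.3]{OV} starts from a Vaisman metric whose Lee form becomes exact on a
$\Z$-covering $\tilde V$. Write $V=\tilde V/\langle q\rangle$. The
fields in $\gt$ lift to $\tilde V$ and generate a connected abelian Lie
group $H$ of biholomorphisms commuting with $q$. It is the identity
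component of the group of all lifts of elements of $T$. One deforms $q$
in that group, that is, inside the coset $qH$.

\begin{definition}
A {\bf quasi-regular deformation} of $V$ is a compact Vaisman manifold
$V'=\tilde V/\langle q'\rangle$, with deck transformation $q'\in qH$,
whose Lee and anti-Lee fields belong to $\gt$ and whose canonical
foliation $\Sigma'$ has compact leaves. The leaf space $X:=V'/\Sigma'$
is a {\bf quasi-regular quotient} of $V$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{count}]
In the Sasakian case, $\eta/\eta(R')$ is a $T$-invariant contact form.
By \eqref{cartan}, the kernel of its differential is spanned by $R'$.
The fixed points of $T$ on $X$ are the one-dimensional $T$-orbits, that
is, the closed orbits of $R$. So Proposition \ref{cells} gives the
result.

In the Vaisman case we apply Proposition \ref{cells} to $V'$, and we
have to exhibit the two tori and the 1-form. We have
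$T=H/(H\cap\langle q\rangle)$. The group $H$ is not compact, because the
Lee flow increases a primitive of $\theta$ at unit speed. Hence
$H\cap\langle q\rangle\cong\Z$, and $H$ is the product of $\R$ and a
torus. Some positive power of $q$ lies in $H$, and so does the same
power of $q'$. Thus the discrete subgroup $H\cap\langle q'\rangle$ is
infinite, and $T':=H/(H\cap\langle q'\rangle)$ is a torus acting
holomorphically on $V'$. Since $\langle q\rangle H=\langle q'\rangle H$,
the orbits of $T$ on $V$ correspond bijectively to those of $T'$ on
$V'$, with the same dimensions. By Claim \ref{curves}, $T'$ has exactly
$r$ orbits of dimension 2.

Let $\theta',\eta',A',R'$ be the forms and fields of the Vaisman
structure on $V'$, and let $K\subset T'$ be the closure of the subgroup
generated by $A'$ and $R'$. It preserves $\theta'$ and $\eta'$, and its
orbits are the leaves of $\Sigma'$, since these are compact. Any
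$Y\in\operatorname{Lie}K$ is therefore equal to
$\theta'(Y)A'+\eta'(Y)R'$, and the coefficients are constant by
\eqref{cartan}. So $K$ is a 2-torus acting with finite stabilizers,
$X=V'/K$, and $T'$ has exactly $r$ fixed points on $X$.

Finally, let $\bar\eta$ be the average of $\eta'$ over $T'$. This torus
preserves $I$ and $\Sigma'$. By Claim \ref{lee}, $-d\bar\eta$ is an
average of semi-positive $(1,1)$-forms whose kernel is the tangent
bundle of $\Sigma'$, and so it has the same kernel. Proposition
\ref{cells}, applied to $(V',T',K,\bar\eta)$, gives $r=\sum_ib_i(X)$.
\end{proof}

\end{document}
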